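\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Metastable Behaviour of Small Noise L\'evy-Driven Diffusions\\
with Infinitely Many Critical Points}
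\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a gradient system on the line perturbed by small L\'evy noise whose tails vary
regularly with index $-r$. For a potential with finitely many non-degenerate critical points,
the rescaled process is known to converge to a Markov chain. We drop the assumptions of
finiteness, non-degeneracy and growth, and ask how large the critical set may be.
If the two tails are balanced and $r<2$, a Markov limit exists whenever the critical set has zero
Hausdorff measure in dimension $\min\{r,2-r\}$. This dimension is optimal for every $r$.
For unbalanced two-sided tails the same holds with a positive exponent.
For $r\geq 2$, one accumulation point of critical points can destroy the convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks which potentials give rise to a metastable limit when a one-dimensional gradient
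system is perturbed by small heavy-tailed noise. Without noise, a particle driven by $-U'$ slides
towards a critical point of $U$. With noise, it moves from well to well, and on a long time scale
one hopes to see a Markov process on the critical set.

For Gaussian noise the time scales are exponentially long and are governed by the depths of the
wells \cite{FW98,KN85}. For heavy-tailed noise a well is left by one big jump, and only its width
matters \cite{God82,IP06}. Imkeller and Pavlyukevich \cite{IP08} proved the corresponding
metastability theorem. If $U$ has finitely many critical points, all non-degenerate, and $U'$ grows
superlinearly, then the rescaled process converges to an explicit Markov chain on the local minima.

This theorem has been extended to the Chafee--Infante equation \cite{DHI13}, to hyperbolic systems
with multiplicative noise \cite{HP15}, and to multidimensional stochastic gradient descent with or
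without truncation \cite{WR23,WR25}. These works deal with finitely many attractors, between which
the process moves by isolated big jumps or short bursts of them. The recent paper \cite{KL26} treats
countably many metastable states, with non-degenerate wells escaping to infinity among its examples.
We know of no result for heavy-tailed noise in which the wells may accumulate.

The limiting chain of \cite{IP08} depends on $U$ only through the sign of $U'$. One might therefore
expect the theorem to hold for every confining potential. But if wells accumulate, jumps of all sizes
cause transitions and the transition rates are unbounded. Moreover, at any given noise intensity
almost all wells are too weak to hold the particle. We show that the expectation is false, and for
balanced tails we find the exact Hausdorff dimension of the critical set at which it fails.

We enclose the process between two finite chains. The main step is to show that changing a chain on a
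short interval has a small effect, uniformly in the number and position of all other wells. For this we
pair a monotone solution of the backward equation with a solution of the forward equation, in the
spirit of Siegmund duality \cite{Sie76}, and extend both to a half-plane. The extension technique comes
from \cite{MS65,MO69,CS07} and, in the non-symmetric case, from \cite{Kwa19}. The function $W$ that we
build from the two extensions is a bilinear version of the Hamiltonian of Cabr\'e and Sire
\cite{CS14}. Our observation is that $W$ satisfies two differential inequalities in which the
potential does not appear.

\section{Object of study and main results}

We consider the equation
\begin{equation}\label{eq:main}
X^\e_t(x)=x+\int_0^t b(X^\e_s(x))\,ds+\e L_t,\qquad b=-U'.
\end{equation}

\noindent Assumptions on $L$ (those of \cite{IP08}):
\begin{enumerate}
\item[\textbf{L1}] $L$ is a L\'evy process with arbitrary drift and Gaussian part and with L\'evy
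measure $\nu$. We put $H_+(u)=\nu(u,\infty)$, $H_-(u)=\nu(-\infty,-u)$, $H=H_++H_-$ and
$h_\e=H(1/\e)$.
\item[\textbf{L2}] $H_+$ varies regularly at infinity with index $-r$, where $r>0$.
\item[\textbf{L3}] $H_-(u)/H_+(u)\to\kappa\in[0,\infty)$ as $u\to\infty$.
\end{enumerate}
Assumption on $U$:
\begin{enumerate}
\item[\textbf{U}] $b$ is locally Lipschitz, and $yb(y)<0$ for large $|y|$.
\end{enumerate}
Existence and comparison of solutions are recalled in Appendix~\ref{a:ex}. The \emph{critical set}
$Z=\{b=0\}$ is compact. We call the components of $\R\setminus Z$ \emph{gaps}, positive or negative
according to the sign of $b$.

We first construct the limit. Let $c_+=1/(1+\kappa)$ and $c_-=\kappa/(1+\kappa)$. Let $\cN$ be a
Poisson point process on $(0,\infty)\times\R$ with intensity $dt\,\Lambda(dz)$, where
\[
\Lambda(z,\infty)=c_+z^{-r},\qquad \Lambda(-\infty,-z)=c_-z^{-r},\qquad z>0.
\]
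Given points $-\infty=s_0<m_1<s_1<\dots<m_n<s_n=\infty$, the function $\sigma$ equal to $+1$ on each
$[s_{i-1},m_i)$ and to $-1$ on each $[m_i,s_i)$ is called a \emph{pattern}. Its \emph{minima} are
$m_1,\dots,m_n$ and its \emph{maxima} are $s_1,\dots,s_{n-1}$. Put $\pi_\sigma=m_i$ on the well
$[s_{i-1},s_i)$.

The process $Y^\sigma_{s,t}(y)$, $t\geq s$, starts at $\pi_\sigma(y)$. At each later atom $(t,z)$ of
$\cN$ it moves from its position $p$ to $\pi_\sigma(p+z)$. Small atoms have no effect, so
$Y^\sigma_t=Y^\sigma_{0,t}$ is a Markov chain on the minima with rates
\begin{equation}\label{eq:q}
q_{ij}=c_{\sgn(j-i)}\left||s_{j-1}-m_i|^{-r}-|s_j-m_i|^{-r}\right|,\qquad i\neq j.
\end{equation}
This is the chain of \cite{IP08}. Like $\pi_\sigma(y)$, the variable $Y^\sigma_{s,t}(y)$ is
non-decreasing in $\sigma$, and non-decreasing and right-continuous in $y$.

Let $O\supset Z$ be a bounded open set with finitely many components. We write $\sigma_O^\pm$ for the
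pattern which, up to finitely many points, equals $\pm1$ on $O$ and $\sgn b$ off $O$. If $O$ is the
$\delta$-neighbourhood of $Z$, we write $\sigma^\pm_\delta$. By monotonicity the limits
\begin{equation}\label{eq:Y}
Y_{s,t}(y)=\lim_{\delta\downarrow0}Y^{\sigma^+_\delta}_{s,t}(y)\ \geq\
\underline Y_{s,t}(y)=\lim_{\delta\downarrow0}Y^{\sigma^-_\delta}_{s,t}(y)
\end{equation}
exist. Their laws depend only on $r$, $\kappa$ and $\sgn U'$. We omit the index $s$ when $s=0$.

Let $\mathcal H^d$ denote Hausdorff measure and $\dim$ Hausdorff dimension. A set is
\emph{$\varpi$-porous} if every bounded interval $I$ contains a point at distance at least
$\varpi|I|$ from it. It is \emph{porous} if this holds for some $\varpi>0$. For $\kappa>0$ put
\begin{equation}\label{eq:beta}
\gamma=-\frac{\ln\kappa}{\pi},\qquad \beta=\sqrt{(1-r)^2+\gamma^2}.
\end{equation}
For $r<2$ and $\kappa>0$, Proposition~\ref{p:key} below provides an exponent $d(r,\kappa)\in(0,1]$,
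which equals $1-\beta$ whenever $\beta<1$. In particular,
\[
d(r,1)=\min\{r,2-r\}.
\]

\begin{theorem}\label{th:main}
Assume \textbf{L1}--\textbf{L3}, \textbf{U}, and one of the following conditions:
\begin{enumerate}
\item[(a)] $r<2$, $\kappa>0$ and $\mathcal H^{d(r,\kappa)}(Z)=0$;
\item[(b)] $r\geq2$, $\kappa>0$, $Z$ is porous and $\dim Z=0$;
\item[(c)] $Z$ is finite and, if $\kappa=0$, no critical point has negative gaps on both sides.
\end{enumerate}
Then $Y$ is a homogeneous Markov process with values in $Z$, and for every $x\notin Z$
\[
X^\e_{t/H(1/\e)}(x)\to Y_t(x),\qquad t>0,\quad \e\downarrow0,
\]
in the sense of finite-dimensional distributions. In case (c), $Y$ is the chain \eqref{eq:q} built
from the local minima and maxima of $U$.
\end{theorem}

The second theorem shows that the exponent $\min\{r,2-r\}$ cannot be increased, and that porosity
cannot be dropped from (b).

\begin{theorem}\label{th:sharp}
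For every $r>0$ there are a process $L$ satisfying \textbf{L1}--\textbf{L3} with $\kappa=1$ and a
potential $U\in C^\infty$ satisfying \textbf{U} with the following properties. For every $x\notin Z$
there is $t>0$ such that $X^\e_{t/H(1/\e)}(x)$ has no limit in law, and
\begin{enumerate}
\item[(a)] if $r<2$, then $\dim Z=\min\{r,2-r\}$, and for $1<r<2$ the process $L$ is symmetric
$r$-stable;
\item[(b)] if $r\geq2$, then $Z$ has exactly one accumulation point, and all other critical points are
non-degenerate.
\end{enumerate}
\end{theorem}

For example, let $L$ be symmetric $\alpha$-stable with $\alpha<2$. Theorem~\ref{th:main} covers every
countable critical set, such as that of a potential with $U'(y)=y^3\sin(1/y)$ near the origin. It covers
the ternary Cantor set, with arbitrary signs on its gaps, if $|\alpha-1|<1-\ln2/\ln3$. For Cauchy noise
it covers every critical set of Lebesgue measure zero. The theorem of \cite{IP08} is contained in
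case (c).

Two questions remain open. We do not know the best exponent for $\kappa\neq1$. Also, our
counterexamples for $r\leq1$ use non-stable noise, so exactly stable noise with $r\leq1$ might allow
larger critical sets.

Section~\ref{s:finite} compares $X^\e$ with finite chains. Section~\ref{s:key} contains the main
estimate. Theorems~\ref{th:main} and~\ref{th:sharp} are proved in Sections~\ref{s:meta}
and~\ref{s:sharp}. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Comparison with finitely many wells}\label{s:finite}

The next statement is the theorem of \cite{IP08} without non-degeneracy and growth. We include a short
proof, based as in that paper on the separation of small and big jumps.

\begin{prop}\label{p:finite}
Let $Z$ be finite, let $b$ change sign at each zero, and let $\sigma$ be the pattern given by $\sgn b$.
Then for $x\notin Z$ we have $X^\e_{t/h_\e}(x)\to Y^\sigma_t(x)$, $t>0$, in the sense of
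finite-dimensional distributions.
\end{prop}

\begin{proof}
Let $\Delta$ be a positive lower bound for the distances between zeros. Fix $T>0$ and $\eta<\Delta/8$.
For $\delta<\eta$ write $\e L=\xi+\zeta$, where $\zeta$ is the sum of the jumps exceeding $\delta$ in
absolute value.

1. For every $\eta'>0$ we can choose $\delta$ so that, with probability tending to one,
\begin{equation}\label{eq:xi}
|\xi_t-\xi_s|\leq\eta'(1+t-s),\qquad 0\leq s\leq t\leq T/h_\e.
\end{equation}
Indeed, let $a=\min\{r,1\}/2$. Since $\int_{|y|>1}|y|^a\nu(dy)<\infty$, the mean and variance of $\xi_1$
are $O(\e^a)$. For $|u|=(a/\delta)\ln(1/\e)$ this gives
\[
\ln\E e^{u(\xi_1-\E\xi_1)}\leq\delta^{-2}e^{|u|\delta}\operatorname{Var}\xi_1=O(1).
\]
By Doob's inequality, $\P(\sup_{t\leq1}|\xi_t|>\eta'/4)=O(\e^{a\eta'/(8\delta)})$. This is $o(h_\e)$ for
small $\delta$, and a union bound over unit intervals proves \eqref{eq:xi}.

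2. Choose $\eta'\leq\eta$ so that $|b(y)|\geq\eta'$ whenever $\eta\leq|y-m_i|\leq3\eta$ for some $i$.
Suppose that, between two jumps of $\zeta$, the process $X^\e$ crosses this zone away from $m_i$, and
that the crossing takes time $s$. Then \eqref{eq:xi} gives $2\eta\leq-\eta's+\eta'(1+s)$, which is false.
So once $X^\e$ is within $\eta$ of $m_i$, it stays within $3\eta$ until the next jump of $\zeta$.

3. After multiplying time by $h_\e$, the jumps of $\zeta$ converge in law to the atoms of $\cN$ with
$|z|>\delta$. Hence the chain $Y^\e$ driven by these jumps converges to $Y^\sigma$.

Outside an event of asymptotic probability $O(\eta+\eta^r)$, all jumps $z$ of $\zeta$ before $T/h_\e$
satisfy $|z|\leq1/\eta$ and $|m_i+z-s_j|\geq4\eta$ for all $i,j$. A jump from the $3\eta$-neighbourhood
of $m_i$ then ends in the well of $m_i+z$, inside a fixed compact set containing no maximum. The
deterministic flow brings this set, and $x$, within $\eta/2$ of the minima in some time $T_0$.

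The number of jumps is tight, $\xi$ is independent of $\zeta$, and $\sup_{t\leq T_0}|\xi_t|\to0$ in
probability. So with probability tending to one, the time $0$, the jump times and the observation times
are more than $T_0$ apart. Also, by Gronwall's lemma, $X^\e$ is within $\eta$ of the appropriate minimum
at time $T_0$ after the start and after each jump. By step 2,
$|X^\e_{t/h_\e}-Y^\e_t|\leq3\eta$ at the observation times. It remains to let $\eta\downarrow0$.
\end{proof}

\begin{cor}\label{c:sand}
Let $U$ satisfy \textbf{U}, and let $0<\delta<\dist(x,Z)$. There are processes
$X^{\e,-}\leq X^\e(x)\leq X^{\e,+}$ such that $X^{\e,\pm}_{t/h_\e}\to Y_t^{\sigma^\pm_\delta}(x)$, $t>0$,
in the sense of finite-dimensional distributions.
\end{cor}

\begin{proof}
Let $\psi^\pm$ be Lipschitz functions which vanish exactly at the extrema of $\sigma_\delta^\pm$ and have
sign $\sigma_\delta^\pm$ elsewhere. The drifts $b^+=\max\{b,\psi^+\}$ and $b^-=\min\{b,\psi^-\}$ have the
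same signs as $\psi^+$ and $\psi^-$. Apply the comparison principle and Proposition~\ref{p:finite}.
\end{proof}

\section{Change of a pattern on a short interval}\label{s:key}

In this section $\kappa>0$. Fix $R>0$, $\rho\in(0,1]$ and $x,a\in\R$. A pattern is \emph{admissible} if
its extrema lie in $(-R,R)$, at distance at least $\rho$ from $x$ and $a$. Let $\tau$ be the time of the
first atom of $\cN$ with $z>2R$. It is exponential with rate $\lambda=c_+(2R)^{-r}$. Put
\[
u_\sigma(y)=\E\int_0^\tau\I{Y^\sigma_t(y)>a}\,dt.
\]

\begin{prop}\label{p:key}
Let $B=[e,e')$ contain neither $x$ nor $a$. Let $\sigma_1,\sigma_2$ be admissible patterns which coincide
off $B$, with $\sigma_1=1$ and $\sigma_2=-1$ on $B$. If $r\geq2$, suppose that the set of all their extrema
is $\varpi$-porous. Then
\[
0\leq u_{\sigma_1}(x)-u_{\sigma_2}(x)\leq C|B|^d.
\]
The exponent $d\in(0,1]$ depends only on $r$, $\kappa$ and, if $r\geq2$, on $\varpi$. It equals $1-\beta$
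if $\beta<1$. The constant $C$ depends in addition only on $R$ and $\rho$.
\end{prop}

Objects attached to $\sigma_j$ carry the index $j$. Each endpoint of $B$ is an extremum of exactly one of
the two patterns, and all other extrema are common. In particular, no minimum of either pattern is a
maximum of the other.

\subsection{Backward and forward equations}

The function $u_j$ is a non-decreasing step function with values in $[0,1/\lambda]$. So $v_j=du_j$ is a
measure on the maxima of $\sigma_j$, of mass at most $1/\lambda$. The occupation measure
\[
\mu_j=\E\int_0^\tau\delta_{Y_t^{\sigma_j}(x)}\,dt
\]
lives on the minima and has mass $1/\lambda$. Put $K(z)=c_+z^{-r}$ for $z>0$ and $K(z)=-c_-|z|^{-r}$ for
$z<0$, and define
\begin{align*}
g_j(y)&=\int K(q-y)\,v_j(dq)+\I{y>a}-\lambda u_j(\infty),\\
\hat g_j(y)&=-\int K(y-p)\,\mu_j(dp)+\I{y>x}.
\end{align*}

\begin{lemma}\label{l:eq}
The function $g_j$ vanishes at the minima of $\sigma_j$, and $\hat g_j$ vanishes at its maxima. Moreover,
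\begin{equation}\label{eq:diff}
u_j(x)-u_k(x)=\int g_k\,d\mu_j+\int\hat g_j\,dv_k,\qquad j,k\in\{1,2\}.
\end{equation}
\end{lemma}

\begin{proof}
On functions $f$ constant on the wells, the generator of the chain is $f\mapsto\int K(q-\cdot)\,df(q)$.
An atom with $z>2R$ sends every minimum to the rightmost one. So the chain killed at $\tau$ has the
generator
\[
Q^\dagger f(p)=\int K(q-p)\,df(q)-\lambda f(\infty).
\]
The first claim is the equation $Q^\dagger u_j=-\I{\cdot>a}$. The second is the identity
$\int Q^\dagger f\,d\mu_j=-f(x)$ for $f=\I{\cdot\geq s}$, where $s$ is a maximum. On the right of
\eqref{eq:diff} the double integrals cancel. What remains is
$\mu_j(a,\infty)-u_k(\infty)+v_k(x,\infty)=u_j(x)-u_k(x)$.
\end{proof}

\subsection{Extension to the half-plane}

Let $J$ be the component of $(-R-1,R+1)\setminus\{x,a\}$ containing $B$. Its endpoints are at distance at
least $\rho$ from all extrema. For the rest of this section $z=y+it$ with $t>0$, and
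$\bar\partial=(\partial_y+i\partial_t)/2$. For $\arg w\in[0,\pi]$ put
\[
\mathcal K(w)=c_+|w|^{-r}e^{(i-\gamma)\arg w},\qquad
\hat{\mathcal K}(w)=c_-|w|^{-r}e^{(i+\gamma)\arg w}.
\]
Since $e^{-\gamma\pi}=\kappa$, these kernels equal $K(w)$ and $-K(-w)$ for real $w$. Define
\[
G_j(z)=\int\mathcal K(q-\bar z)\,v_j(dq)+A_j,\qquad
\hat G_j(z)=\int\hat{\mathcal K}(p-\bar z)\,\mu_j(dp)+\hat A_j,
\]
where the constants $A_j,\hat A_j\in[-1,1]$ are chosen so that the boundary values on $J$ are $g_j$ and
$\hat g_j$.

The ratio $\mathcal K(w)/w$ is positive and comparable to $|w|^{-1-r}$. Therefore, with constants
depending only on $r$ and $\kappa$,
\begin{equation}\label{eq:har}
\Im G_j(z)\asymp t\int\frac{v_j(dq)}{|q-z|^{1+r}},\qquad
|\nabla G_j|\leq\frac{C\Im G_j}{t}\leq\frac{C|G_j|}{t},
\end{equation}
and likewise for $\hat G_j$. Put
\[
\Psi_{jk}=t^r|\hat G_j||G_k|.
\]
By \eqref{eq:har}, the values of $\Psi_{jk}$ at $y+it$ and $y'+it$ are comparable if $|y-y'|\leq2t$.

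\begin{lemma}\label{l:W}
There are smooth real functions $W_{jk}$ on the half-plane such that
\begin{equation}\label{eq:W}
\partial_tW_{jk}+i\partial_yW_{jk}=t^{r-1}\hat G_jG_k.
\end{equation}
They satisfy
\begin{equation}\label{eq:pde}
t|\nabla W_{jk}|=\Psi_{jk},\qquad t|\Delta W_{jk}|\leq\beta|\nabla W_{jk}|.
\end{equation}
Off the extrema, $W_{jk}$ has boundary values on $\bar J$. For $j=k$ they are constant. For $j\neq k$ they
are constant on each side of $B$, and the right constant minus the left one equals
$C_0(u_j(x)-u_k(x))$, where $C_0=C_0(r,\kappa)>0$.
\end{lemma}

\begin{proof}
We drop the indices. With $\alpha=(1-r+i\gamma)/2$ we have
$\mathcal K(w)=c_+w^{\alpha}\bar w^{-r-\alpha}$. Hence
$\partial_w\mathcal K=\alpha\mathcal K/w=\alpha\Im\mathcal K/\Im w$. The same holds for
$\hat{\mathcal K}$ with $\bar\alpha$. Thus
\[
\bar\partial G=-\frac{\alpha}{t}\Im G,\qquad \bar\partial\hat G=-\frac{\bar\alpha}{t}\Im\hat G.
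\]
Separating real and imaginary parts, we obtain
\begin{align*}
2\bar\partial(t^{r-1}\hat GG)
&=t^{r-2}\big[i(r-1)\hat GG-2\alpha\hat G\Im G-2\bar\alpha G\Im\hat G\big]\\
&=-it^{r-2}\big[(1-r)\Re(G\overline{\hat G})+\gamma\Im(G\overline{\hat G})\big].
\end{align*}
The real part vanishes, which is the integrability condition for \eqref{eq:W}. The imaginary part is then
$\Delta W$, and the Cauchy--Schwarz inequality gives \eqref{eq:pde}.

Near a real point which is not an extremum, $G$ and $\hat G$ are smooth up to the boundary and real on it.
There $\partial_tW=O(t^{r-1})$ and $\partial_yW=O(t^r)$. So boundary values exist and are locally constant.

Let $p\in J$ be a minimum of $\sigma_j$. We integrate $dW=\Im(t^{r-1}\hat GG\,dz)$ along
$z=p-se^{-i\phi}$, $0<\phi<\pi$. On this arc
\[
G=g_k(p)+O(s),\qquad \hat G=\mu_j(\{p\})c_-s^{-r}e^{(i+\gamma)\phi}+O(1),\qquad
dz=ise^{-i\phi}d\phi.
\]
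Letting $s\downarrow0$, we see that the boundary value jumps at $p$ by $C_0g_k(p)\mu_j(\{p\})$, where
\[
C_0=c_-\int_0^\pi e^{\gamma\phi}\sin^{r-1}\!\phi\,d\phi
=c_+\int_0^\pi e^{-\gamma\phi}\sin^{r-1}\!\phi\,d\phi.
\]
In the same way, it jumps by $C_0\hat g_j(q)v_k(\{q\})$ at a maximum $q\in J$ of $\sigma_k$. By
Lemma~\ref{l:eq} these terms vanish, unless $j\neq k$ and the point is an endpoint of $B$. Their sum is
given by \eqref{eq:diff}.
\end{proof}

\subsection{Estimates on $W$}

The next lemma is the only place where the cases $r<2$ and $r\geq2$ differ.

\begin{lemma}\label{l:vert}
For all $j,k$, every interval $I$ of length $\ell$ contains a point $y$, not an extremum, such that
\[
\int_0^\ell|\nabla W_{jk}(y+it)|\,dt\leq C\Psi_{jk}(y+i\ell).
\]
The constant depends only on $r$, $\kappa$ and, if $r\geq2$, on $\varpi$.
\end{lemma}

\begin{proof}
Let $r<2$, and let $3I$ be the concentric interval of length $3\ell$. By the weak type inequality for the
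Hardy--Littlewood maximal function, there is $y\in I$, not an extremum, such that
\[
v_k([y-s,y+s])\leq C\frac s\ell\, v_k(3I),\qquad
\mu_j([y-s,y+s])\leq C\frac s\ell\,\mu_j(3I),\qquad s\leq\ell.
\]
Let $t\leq\ell$. In \eqref{eq:har}, the points with $|q-y|\leq\ell$ contribute at most
$Ct^{1-r}v_k(3I)/\ell$. The other points contribute at most $C(t/\ell)\Im G_k(y+i\ell)$. Since
$\ell^{-r}v_k(3I)\leq C\Im G_k(y+i\ell)$, we get
\[
\Im G_k(y+it)\leq C(t/\ell)^{1-r}|G_k(y+i\ell)|.
\]
Integrating the gradient bound in \eqref{eq:har} gives
\[
|G_k(y+it)|\leq C\omega(t/\ell)|G_k(y+i\ell)|,\qquad \omega(s)=1+\int_s^1u^{-r}du.
\]
The same holds for $\hat G_j$. The claim follows because $\int_0^1s^{r-1}\omega(s)^2ds<\infty$ for $r<2$.

If $r\geq2$, take $y$ at distance at least $\varpi\ell$ from the extrema. Then
$\Im G_k(y+it)\leq C(t/\ell)\Im G_k(y+i\ell)$, and the argument works with $\omega=1$.
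\end{proof}

\begin{lemma}\label{l:hoelder}
There is an exponent $d$ as in Proposition~\ref{p:key} such that $\Psi_{jj}(e+i\ell)\leq C\ell^d$ for
$0<\ell\leq\rho$.
\end{lemma}

\begin{proof}
Normalise $W=W_{jj}$ to have boundary value zero on $J$, and let $S=\bar J\times(0,|J|]$. For $y+it\in S$,
apply Lemma~\ref{l:vert} to a subinterval of $\bar J$ of length $t$ containing $y$, and then move
horizontally. This gives
\begin{equation}\label{eq:eik}
|W|\leq C_1t|\nabla W|\quad\text{on }S,
\end{equation}
where $C_1$ depends only on $r$, $\kappa$ and, if $r\geq2$, on $\varpi$. Define
\[
d=1-\beta\quad\text{if }\beta<1,\qquad d=\min\{r,1,1/C_1\}\quad\text{otherwise}.
\]
In both cases $d\leq\min\{r,1\}$. We fix $0<\theta<d$ and bound $|W|/t^\theta$ on $S$.

1. Near an extremum $p\in J$ of $\sigma_j$, one of the functions $G_j$, $\hat G_j$ is $O(|z-p|)$ by
Lemma~\ref{l:eq}, and the other is $O(|z-p|^{-r})$. Hence $|\nabla W|=O(t^{\min\{r,1\}-1})$ on $S$, with a
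constant depending on the pattern. So $W/t^\theta\to0$ as $t\downarrow0$, uniformly in $y\in\bar J$.

2. The top and the vertical sides of $S$ are at distance at least $\rho$ from the extrema. There $G_j$ and
$\hat G_j$ are bounded independently of the pattern. Integrating \eqref{eq:W} along these sides gives
$|W|\leq C_2t^\theta$ on them, with $C_2$ independent of the pattern and of $\theta$.

3. Suppose that $\sup_S|W|/t^\theta=M>C_2$. By steps 1 and 2 the supremum is attained at an interior
point, and we may assume that $W>0$ there. Then $W-Mt^\theta$ has a local maximum equal to zero. So at this
point
\[
t|\nabla W|=\theta W>0,\qquad t\Delta W\leq-(1-\theta)|\nabla W|.
\]
If $\beta<1$, the second relation contradicts \eqref{eq:pde}. Otherwise the first contradicts
\eqref{eq:eik}. Letting $\theta\uparrow d$, we obtain $|W|\leq C_2t^d$ on $S$.

4. By \eqref{eq:har} and \eqref{eq:W}, $|\nabla^2W|\leq C|\nabla W|/t$. Let $z=e+i\ell$. For a small $c$,
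the disc of radius $c\ell$ around $z$ lies in $S$, and $|\nabla W-\nabla W(z)|\leq|\nabla W(z)|/2$ on it.
So the oscillation of $W$ on this disc is at least $c\Psi_{jj}(z)/2$, and step 3 finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Put $\ell=|B|$ and $D=u_1(x)-u_2(x)$. We have $0\leq D\leq1/\lambda$, so we may assume $\ell\leq\rho$.
Apply Lemma~\ref{l:vert} to the two intervals of length $\ell$ adjacent to $B$, and join the two vertical
segments at height $\ell$. By Lemma~\ref{l:W}, this gives $D\leq C\Psi_{12}(e+i\ell)$ and, in the same way,
$D\leq C\Psi_{21}(e+i\ell)$. Since $\Psi_{12}\Psi_{21}=\Psi_{11}\Psi_{22}$, Lemma~\ref{l:hoelder} yields
$D^2\leq C\ell^{2d}$.
\end{proof}

\section{Metastable behaviour. Proof of Theorem \ref{th:main}}\label{s:meta}

\begin{lemma}\label{l:equal}
Under the assumptions of Theorem~\ref{th:main}, $Y_t(x)=\underline Y_t(x)$ a.s.\ for all $x\notin Z$ and
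$t>0$. In case (c) both equal $Y^\sigma_t(x)$, where $\sigma$ is the pattern formed by the local extrema
of $U$.
\end{lemma}

\begin{proof}
1. \emph{Cases (a) and (b), almost every $t$.} In case (b) let $Z$ be $\varpi_0$-porous, and put
$\varpi=\min\{\varpi_0/2,1/6\}$. In both cases $\mathcal H^d(Z)=0$ for the exponent $d$ of
Proposition~\ref{p:key}.

Fix $a\notin Z$, $R$ with $Z\subset(-R+1,R-1)$, and $\rho\leq1$ with $2\rho<\dist(\{x,a\},Z)$. Cover $Z$ by
finitely many open intervals $B_i$ meeting $Z$, with $\sum|B_i|^d$ as small as we like. Since $d\leq1$,
merging overlapping intervals does not increase the sum. So we may take the $B_i$ disjoint and shorter than
$\rho$.

In case (b), replace each $B_i$ by the $\iota$-neighbourhood of the convex hull of $B_i\cap Z$. For small
$\iota$ the set of endpoints is $\varpi$-porous. Indeed, for intervals longer than $2\iota/\varpi_0$ we use
the porosity of $Z$, and shorter intervals contain at most two endpoints.

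Let $O=\bigcup B_i$. We pass from $\sigma^-_O$ to $\sigma_O^+$ by changing the sign on one $B_i$ at a time.
The extrema of all intermediate patterns are endpoints of the $B_i$. By Proposition~\ref{p:key},
\[
\E\int_0^\tau\I{\underline Y_t(x)\leq a<Y_t(x)}\,dt
\leq u_{\sigma^+_O}(x)-u_{\sigma^-_O}(x)\leq C\sum|B_i|^d.
\]
So the left side is zero. The set $Z$ is Lebesgue-null, so $a$ may run through a countable dense set. Also
$\tau\to\infty$ as $R\to\infty$. Hence for each $x\notin Z$ the claim holds for almost every $t$.

2. \emph{Cases (a) and (b), every $t$.} Let $(T,\zeta)$ be the first atom of $\cN$ with $|z|>\eta$. Mark with
a prime the processes built from the atoms with $|z|\leq\eta$. They are independent of $(T,\zeta)$ and agree
with the original processes before $T$. As $\P(T>s)>0$, step 1 gives $Y'_s(x)=\underline Y'_s(x)$ a.s.\ for
almost every $s$, and therefore also for $s=T$.

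Put $\xi=Y'_T(x)+\zeta$. The pair $(T,\xi)$ has a density, so $\xi\notin Z$ a.s. The points
$Y_{T-}^{\sigma_\delta^\pm}(x)+\zeta$ converge to $\xi$. For small $\delta$ they lie in the same well of
$\sigma^\pm_\delta$ as $\xi$. Thus on $\{T<t\}$
\[
Y_t(x)=Y_{T,t}(\xi),\qquad \underline Y_t(x)=\underline Y_{T,t}(\xi).
\]
The atoms after $T$ form an independent copy of $\cN$. By step 1, the pairs $(s,y)$ with
$\P(Y_s(y)\neq\underline Y_s(y))>0$ form a Lebesgue-null set. Hence
$\P(Y_t(x)\neq\underline Y_t(x))\leq\P(T\geq t)$, which tends to zero with $\eta$.

3. \emph{Case (c).} Let $\Delta$ be a positive lower bound for the distances between critical points, and let
$\delta<\Delta/8$. The minima of $\sigma_\delta^+$ are the points $m_i+\delta$ and the points $y+\delta$, where
$y\in Z$ has negative gaps on both sides. Atoms with $|z|\leq\Delta/2$ do not move $m_i+\delta$. They move
$y+\delta$ exactly when $z<-2\delta$, and then to the next minimum on the left.

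If such points $y$ exist, then $\kappa>0$, and every time interval contains infinitely many atoms with
$-\Delta/2<z<0$. There are finitely many atoms with $|z|>\Delta/2$ before $t$, and a.s.\ each of them throws
$Y^\sigma$ to a point outside $Z$. By induction over these atoms,
$Y^{\sigma_\delta^+}(x)=Y^\sigma(x)+\delta$ just before each of them and at time $t$, a.s.\ for all small
$\delta$. The argument for $\sigma^-_\delta$ is symmetric and uses $c_+>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The minima of $\sigma^+_\delta$ are within $\delta$ of $Z$, so $Y$ takes values in $Z$. If non-decreasing
right-continuous functions $f_\delta$ decrease to $f$, and $y_\delta\downarrow y$, then
$f_\delta(y_\delta)\downarrow f(y)$. Therefore the flow property of the chains passes to the limit:
$Y_{0,t}=Y_{s,t}\circ Y_{0,s}$. The map $Y_{s,t}$ is independent of the atoms up to time $s$ and has the law of
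$Y_{0,t-s}$. So $Y$ is a homogeneous Markov process.

Let $F$ be bounded, continuous and non-decreasing in each variable. By Corollary~\ref{c:sand} and
\eqref{eq:Y}, all limit points of $\E F(X^\e_{t_1/h_\e},\dots,X^\e_{t_n/h_\e})$ lie between
$\E F(\underline Y_{t_1},\dots,\underline Y_{t_n})$ and $\E F(Y_{t_1},\dots,Y_{t_n})$. These two numbers
coincide by Lemma~\ref{l:equal}, and such functions $F$ determine weak convergence.
\end{proof}

\section{Potentials without a limit. Proof of Theorem \ref{th:sharp}}\label{s:sharp}

In this section $\kappa=1$, so $K(z)=\frac12|z|^{-r}\sgn z$. For a measure $v$ we write
$Kv(y)=\int K(q-y)\,v(dq)$. If $v\geq0$, this function is non-decreasing on every interval free of $v$. The
process $X^\e_{t/h_\e}$ has the generator
\[
\cA_\e\phi=A_\e\phi+h_\e^{-1}b\phi',
\]
where $A_\e$ is the generator of $\e L_{t/h_\e}$.

\subsection{A criterion and the scheme of the construction}

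\begin{lemma}\label{l:crit}
Let $N\supset Z$ be an open interval, let $b$ be bounded, let $g$ be bounded and continuous, and let $V>0$.
Suppose that $\e_n\to0$, that $\phi_n\in C^2_b$ satisfy $|\phi_n|\leq C$, and that for all large $n$
\begin{equation}\label{eq:crit}
(-1)^n(\cA_{\e_n}\phi_n-g)\geq V\ \text{ on }N,\qquad (-1)^n(\cA_{\e_n}\phi_n-g)\geq-C\ \text{ on }\R.
\end{equation}
Then for every $x\notin Z$ there is $t>0$ such that $X^\e_{t/h_\e}(x)$ has no limit in law.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:sand}, $\P(X^\e_{t/h_\e}\notin N)\to0$ for $t>0$. Dynkin's formula therefore gives
\[
\limsup_{n\to\infty}\,(-1)^n\int_0^T\E g(X^{\e_n}_{t/h_{\e_n}})\,dt\leq2C-VT.
\]
For $T>2C/V$ the integrals cannot converge. By dominated convergence, neither can the integrands for
every $t$.
\end{proof}

We build the drift as a series $b=\sum b_n$. The $b_n$ are smooth, constant near $\pm\infty$, and satisfy
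$b_jb_k\geq0$. At stage $n$ we choose $b_n$, and then $\e_n<1/n$ and $\phi_n$, so that \eqref{eq:crit} holds
for the drift $B_n=b_1+\dots+b_n$. Any positive multiple of $b_n$ will serve equally well. We take the
multiples so small that the series converges with all derivatives, and that \eqref{eq:crit} holds for $b$
with $V/2$ in place of $V$. Within stage $n$, the symbol $\cA_\e$ refers to the drift $B_n$.

\begin{rem}\label{r:fix}
For $r<2$, the operator $A_\e$ will be bounded on each of our test functions, uniformly in $\e$ within a
stage. A lower bound for $\cA_\e\psi$ then need not be checked on a compact set $\Gamma\subset\{B_n>0\}$.
Indeed, let $B_n\psi'\geq0$, and take $\chi$ with $0\leq\chi'\in C_c^\infty(\{B_n>0\})$ and $\chi'>0$ on
$\Gamma$. For every $\iota>0$ we have $\cA_\e(\psi+\iota\chi)\geq A_\e\psi-C\iota$ everywhere. Also,
$\cA_\e(\psi+\iota\chi)\to\infty$ uniformly on $\Gamma$ as $\e\downarrow0$.
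\end{rem}

\subsection{The case $r\leq1$}

Here $U$ has a single well with minimum at $2$, and an obstacle in $[0,1]$. The obstacle is crossed instantly
along one sequence $\e_n$ but not along another. Let $N=(-1,5/2)$. It suffices to find uniformly bounded
$\phi_n$ such that
\begin{equation}\label{eq:sf}
\begin{aligned}
&\cA_{\e_n}\phi_n\leq C\text{ on }\R, &&\cA_{\e_n}\phi_n\leq-c\text{ on }[5/4,5/2] &&(n\text{ odd}),\\
&\cA_{\e_n}\phi_n\geq-C\text{ on }\R, &&\min_{[-1,3/2]}\cA_{\e_n}\phi_n\to\infty &&(n\text{ even}).
\end{aligned}
\end{equation}
Indeed, multiply the even $\phi_n$ by $c/(2C)$. Let $f$ be continuous and non-increasing, equal to $1$ up to
$5/4$ and to $0$ from $3/2$ on. Then \eqref{eq:crit} holds with $g=(C+c)f-3c/4$ and $V=c/4$.

\emph{Let $r=1$.} Take a smooth $b$, constant near $\pm\infty$, which is zero on $Z=[0,1]\cup\{2\}$, negative on
$(2,\infty)$ and positive elsewhere. Let $L_t-t$ be a symmetric compound Poisson process with $H(u)=l(u)/u$,
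where $l$ varies slowly, $\liminf l=0$ and $\limsup l=1$. Then $A_\e\phi$ is the sum of $\phi'/l(1/\e)$ and a
jump part. By Karamata's theorem the jump part is bounded uniformly in $\e$ for each $\phi\in C_b^2$.

For odd $n$ let $l(1/\e_n)\to1$, and let $\phi_n'$ be a fixed probability density in $C_c^\infty(0,1)$. For even
$n$ let $l(1/\e_n)\to0$, and let $\phi_n'\geq0$ be a fixed function in $C_c^\infty(-2,2)$ which is positive on
$[-1,3/2]$. This gives \eqref{eq:sf}.

\emph{Let $r<1$.} We use the sets $\cC_n\downarrow\cC$ and the numbers $N_n,\ell_n,a_n$ of
Appendix~\ref{a:cantor} with $d=r$. Let $b_n$ be zero on $\cC_n\cup\{2\}$, negative on $(2,\infty)$ and positive
elsewhere. Then $Z=\cC\cup\{2\}$ has dimension $r$.

The noise is symmetric compound Poisson with $H(u)=u^{-r}l(u)$, where $l\leq1$ and $H=1$ on $(0,1]$. Then
\[
A_\e\phi(y)=\int K_\e(q-y)\phi'(q)\,dq,\qquad K_\e(z)=K(z)\frac{l(|z|/\e)}{l(1/\e)}.
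\]
We define $l$ along with the stages. Before stage $n$ it is defined on $(0,u_{n-1}]$ and $l(u_{n-1})=1$, where
$u_0=1$. Below, $\e=\e_n$ is sufficiently small.

For odd $n$ put $l=1$ on $[u_{n-1},u_n]$, where $u_n=4/\e$. Let $\phi'_n$ be a smooth density as in
Lemma~\ref{l:cantor}, supported in $\cC_n$. Then $B_n\phi_n'=0$ and $|K_\e|\leq|K|$, with equality for
$1/4\leq|z|\leq4$. The first line of \eqref{eq:sf} follows from Lemma~\ref{l:cantor}.

For even $n$ put
\[
l=1\text{ on }[u_{n-1},3\ell_n/\e],\qquad l=n^{-3}\text{ on }[a_n/(2\e),4/\e],\qquad l(u_n)=1,
\]
and interpolate by powers of $u$. The negative exponent is $O(n^{-1}\ln n)$. We take $u_n$ so large that the
positive exponent is below $r/n$. Hence $l$ varies slowly and $H$ is non-increasing. Also $|K_\e|\leq n^3|K|$.

Let $\psi'$ be a smooth density as in Lemma~\ref{l:cantor}, supported in the intervals
$[p+\ell_n/2,p+\ell_n]$, where $p$ runs through the right endpoints of $\cC_n$. Let
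$\dist(y,\cC_n)<\ell_n/4$. The nearest of these intervals contributes at least
$n^3(3\ell_n)^{-r}/(2N_n)=cn$ to $A_\e\psi(y)$. The others are at distance at least $a_n/2$, where $K_\e=K$, so
together they contribute at least $-C$. Off $[-1,3/2]$ we have $A_\e\psi\geq-C$, since $H$ is monotone. The rest
of $[-1,3/2]$ is handled by Remark~\ref{r:fix}. This gives the second line of \eqref{eq:sf}.

\subsection{The case $1<r<2$}

Let $L$ be symmetric stable with L\'evy measure $\Lambda$, so that $A_\e=A$ does not depend on $\e$. We surround
a Cantor set by wells which are so fine that they hardly affect the motion.

Take $\cC$ and $\mathfrak m$ from Appendix~\ref{a:cantor} with $d=2-r$. Put
\[
R=3+3^{1/(r-1)},\qquad \cC'=\cC\cup\{\pm R\},\qquad D(y)=\dist(y,\cC'),\qquad P=1/(2-r)>r.
\]
For small $\eta>0$, the map $s\mapsto s+\eta D(s)^P$ is an increasing homeomorphism of each component of
$(-R,R)\setminus\cC'$. In each component take one two-sided orbit $(s_j)$. The $s_j$ are the maxima of $U$, and
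the midpoints of the wells $[s_j,s_{j+1})$ are its minima. Together with $\cC'$ they form $Z$, so $\dim Z=2-r$.
Let $\pi(y)$ be the midpoint of the well containing $y$, and let $\pi(y)=y$ outside the wells.

\begin{lemma}\label{l:quad}
Let $\phi\in C^3$ be non-decreasing, with $\phi'$ compactly supported in $(-R,R)\setminus\cC'$ and
$|\phi^{(k)}|\leq MD^{1-k}$ for $k=1,2,3$. Then
\[
A(\phi\circ\pi)(y)\geq A\phi(y)-CM\eta^{2-r},\qquad C=C(r),
\]
at every $y$ which is neither a maximum nor in a bounded positive gap.
\end{lemma}

\begin{proof}
Let $M=1$. We have $|\phi\circ\pi-\phi|\leq C\eta D^P$ on the wells, and the difference vanishes elsewhere. If
$y\in\cC'$ or $|y|\geq R$, then $D(y+z)\leq|z|$ whenever $y+z$ is in a well. So the error is $O(\eta)$, as $P>r$.

Let $y$ be a minimum, let $D=D(y)$, and let $\delta$ be the length of its well. Number the wells from this one,
with lengths $\delta_j$ and midpoints $y+y_j$. For $|j|\leq cD/\delta$ we have
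\[
\delta_j=\delta\big(1+O(|j|\delta/D)\big),\qquad y_j=j\delta\big(1+O(|j|\delta/D)\big).
\]
Outside these wells $D(y+z)\leq C|z|$, so that region again contributes $O(\eta)$. Inside them,
\[
\phi(\pi(y+z))-\phi(y+z)=\phi'(y)\big(\pi(y+z)-y-z\big)+O\big(|z|\min\{|z|,\delta\}/D\big).
\]
The remainder integrates against $\Lambda$ to $O(\delta^{2-r}/D)$. In the main term, well $0$ contributes
nothing. Well $j$ contributes $\phi'(y)f(\delta_j,y_j)$, where
\[
f(\delta,w)=-\frac r2\int_{-\delta/2}^{\delta/2}u\,|w+u|^{-1-r}du.
\]
This function is odd in $w$, and $|\delta\partial_\delta f|+|w\partial_wf|\leq C\delta^3|w|^{-2-r}$ for
$|w|\geq3\delta/4$. So the wells $j$ and $-j$ together contribute $O(\delta^{2-r}|j|^{-1-r}/D)$. The total is
$O(\delta^{2-r}/D)=O(\eta^{2-r})$.

Finally, $A(\phi\circ\pi)$ is non-decreasing on the well of $y$. There $|(A\phi)'|=|A\phi'|\leq CD^{-r}$, so
$A\phi$ varies by $O(\delta D^{-r})=O(\eta)$. This covers the negative gaps.
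\end{proof}

Let $\mathfrak m'$ be a smooth probability density on $[-1,2]$ such that
$\sup_y\int|y-q|^{r-2}\mathfrak m'(dq)$ is at most four times the same quantity for $\mathfrak m$. Put
\[
F(y)=3-\int|y-q|^{r-1}\mathfrak m'(dq),\qquad w=F_+^4.
\]
Then $F\geq1$ on $[0,1]$, $F\leq0$ for $|y|\geq R-1$, and $|w'|\leq C$. The function $|y|^{r-1}$ is a multiple of
the fundamental solution of $A$. So $AF=0$ off $\supp\mathfrak m'$, and there
\[
Aw(y)=\int\Big[F(y+z)_+^4-F(y)_+^4-4F(y)_+^3\big(F(y+z)-F(y)\big)\Big]\Lambda(dz).
\]
The integrand is non-negative. It is at least $3/16$ if $F(y)\geq1/2$ and $|y+z|\geq R-1$, and also if
$F(y)\leq1/2$ and $y+z\in[0,1]$. Thus $Aw\geq V_0>0$ on $\bar N\setminus\supp\mathfrak m'$, where
$N=(-R-1,R+1)$. The constant $V_0$ does not depend on $\mathfrak m'$.

Fix $\phi_0$ with $0\leq\phi_0'\in C_c^\infty(-R,R)$ and $\phi_0'\geq|w'|$ for all such $\mathfrak m'$. Put
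$g=A\phi_0$. Let $b_1$ be non-zero exactly on the two unbounded gaps. For $n\geq2$, the term $b_n$ will be
non-zero on finitely many bounded gaps, positive ones for even $n$ and negative ones for odd $n$.

Let $n$ be even. Choose $D_0>0$ so that all bounded gaps on which $B_{n-1}<0$ lie in $\{D>2D_0\}$. Choose a smooth
$\zeta$ with values in $[0,1]$, equal to $0$ on $\{D\leq D_0\}$ and to $1$ on $\{D\geq2D_0\}$, with
$|\zeta^{(k)}|\leq CD_0^{-k}$.

Now mollify $\mathfrak m$ at scale $\ell$. The wells within $\ell$ of $\cC$ have length $o(\ell)$, half of each is
a positive gap, and $\cC$ is Lebesgue-null. So the mass of the positive gaps tends to $1/2$ as $\ell\downarrow0$.
After a smooth cut-off and normalisation, we obtain $\mathfrak m'$ as above, with compact support in the positive
gaps and in $\{D<D_0/2\}$.

Write $\phi_0+w=\psi_1+\psi_2$, where $\psi_1'=\zeta\cdot(\phi_0+w)'$. Both parts are non-decreasing. On
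$\supp\zeta$ we have $\dist(\cdot,\supp\mathfrak m')\geq D/2$, and hence $|F^{(k)}|\leq CD^{1-k}$ for $k=1,2,3$.
So Lemma~\ref{l:quad} applies to $\psi_1$, with $M$ independent of $n$ and $\eta$. For $\eta$ small, and fixed once
and for all, $\psi=\psi_1\circ\pi+\psi_2$ satisfies $A\psi\geq g+V_0/2$ on $\bar N$, off the maxima and the bounded
positive gaps.

The function $\psi$ has finitely many jumps, all at maxima, and $A\psi\to+\infty$ to the left of each. Spread each
jump smoothly over a very short interval just to its right. The new function $\tilde\psi\in C_b^2$ satisfies
$A\tilde\psi\geq g+V_0/3$ on $\bar N$ off the bounded positive gaps. Therefore the compact set
$\Gamma=\bar N\cap\{A\tilde\psi\leq g+V_0/4\}$ lies in finitely many positive gaps. Let $b_n$ be positive on these
gaps, and on the first $n$ bounded positive gaps in some fixed enumeration.

We have $\tilde\psi'\geq0$, and $\tilde\psi'=0$ where $B_n<0$. So Remark~\ref{r:fix} gives $\phi_n$ with
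$\cA_{\e_n}\phi_n\geq g+V_0/5$ on $N$. The $\phi_n$ are uniformly bounded and $\supp\phi_n'\subset[-R,R]$, which
gives the second inequality in \eqref{eq:crit}. Odd stages are the mirror image, with $\phi_0-w$ in place of
$\phi_0+w$.

\subsection{The case $r\geq2$}

Let $L$ be compound Poisson, with $\nu$ the restriction of $\Lambda$ to $\{|z|>1\}$. Then $h_\e=\e^r$ and
\[
A_\e\phi(y)=\int_{|z|>\e}(\phi(y+z)-\phi(y))\,\Lambda(dz).
\]
This equals $K\phi'(y)$ if $\dist(y,\supp\phi')>\e$.

Let $v_0$ be the symmetric measure with atoms of mass $2^{-j}/n_j$ at the points $\pm2^{-j}(1+i/n_j)$, where
$0\leq i<n_j$, $j\geq1$ and $\ln n_j\geq2(2^{jr}+1)$. These points are the maxima of $U$. Between two neighbouring
maxima, $Kv_0$ increases from $-\infty$ to $\infty$, and we place a minimum at its zero. Two more minima are placed
at $\pm2$. These points and $0$ form $Z$.

Put $\omega(q)=q-\sgn q$ and $v=(1+\omega)v_0\geq0$. At a minimum $y\in[2^{-j},2^{1-j})$ we have $Kv_0(y)=0$, so
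\begin{align*}
K(\omega v_0)(y)&=\int K(q-y)(\omega(q)-\omega(y))\,v_0(dq)\\
&\geq\frac12\int_{q>0}|q-y|^{1-r}v_0(dq)-y^{-r}\geq\frac12\sum_{i=1}^{n_j}\frac1i-2^{jr}\geq1.
\end{align*}
Here we used $r\geq2$. The function $K(\omega v_0)$ is even, and
\[
K(\omega v_0)(2)=\frac12\int_{q>0}(1-q)\big[(2-q)^{-r}-(2+q)^{-r}\big]v_0(dq)>0.
\]
Let $g$ be odd, continuous and non-increasing, equal to $0$ on $[-1,1]$ and to $Kv_0(2)<0$ on $[2,\infty)$. Then
$Kv\geq g+V_0$ at all minima, for some $V_0>0$. Put $N=(-3,3)$.

Let $b_*$ be smooth off $0$ and constant near $\pm\infty$, with the required signs and simple zeros. Take closed
intervals $I_n$ shrinking to $\{0\}$, with $0$ in their interior and endpoints in $Z$. We choose them so that the
two gaps adjacent to $I_n$ are positive for even $n$ and negative for odd $n$. Let $b_n$ be $b_*$ times a smooth
non-negative function which vanishes exactly on $I_n$ and is constant near $\pm\infty$. Then all zeros of $b$ other
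than $0$ are simple. By symmetry it suffices to treat even $n$.

Move the mass $v(I_n)$ to the left end of the gap to the left of $I_n$. This does not decrease $Kv$ at the minima
outside $I_n$. Finitely many atoms remain, each at the left end of a gap where $B_n>0$. Fix an integer $k>r$.
Replace these atoms by a density $\psi'=\vartheta^k$, where $0\leq\vartheta\in C_c^\infty(\{B_n>0\})$ is
concentrated just to their right.

Then $K\psi'\geq g+V_0/2$ at the minima outside $I_n$. By monotonicity this holds on the closure of $\{B_n<0\}$.
Hence, for small $\e$, we have $\cA_\e\psi\geq g+V_0/3$ on an open neighbourhood $E$ of that closure.

Next take $\chi'=\vartheta_1^k$, with $0\leq\vartheta_1\in C_c^\infty$ supported in $\{B_n>0\}\cup I_n$. Let
$\vartheta_1$ be positive on $\bar N\setminus E$, and positive and affine with positive slope near $I_n$.

For $\phi\in\{\psi,\chi\}$ and $|z|\leq1$ we have $|\phi(y+z)-\phi(y)|\leq C|z|(\phi'(y)+|z|^k)$. Therefore
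\[
|A_\e\phi|\leq C(\e^{1-r}\phi'+1).
\]
The drift $B_n$ is bounded below by a positive constant on $\supp\psi'$, and on $\supp\chi'$ outside a small
neighbourhood of $I_n$. So for small $\e$ we have $\cA_\e\psi\geq-C$ everywhere, and
$\cA_\e\chi\geq c\e^{-r}\chi'-C$ outside that neighbourhood. Inside it, $\chi''>0$ and $B_n\geq0$, so
\[
\cA_\e\chi\geq c\int_{\e<|z|<c}z^2\Lambda(dz)-C\to\infty,
\]
again because $r\geq2$.

Let $\phi_n=\psi+\iota\chi$, with $\iota$ so small that $|\iota\chi|\leq1$ and $\iota\cA_\e\chi\geq-V_0/12$. For
small $\e_n$ we get $\cA_{\e_n}\phi_n\geq g+V_0/4$ on $N$. The density $\psi'$ has mass $2$ and is supported in
$[-1,1]$, so the remaining bounds in Lemma~\ref{l:crit} hold uniformly in $n$. This completes the proof of
Theorem~\ref{th:sharp}. \qed

\appendix

\section{Existence and comparison of solutions}\label{a:ex}

For a fixed path of $L$, the function $V=X^\e-\e L$ solves the ordinary differential equation
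$\dot V_t=b(V_t+\e L_t)$. Its right side is locally Lipschitz in $V$. If $yb(y)<0$ for $|y|\geq R$, then
\[
|V_t|\leq\max\Big\{|x|,\ R+\sup_{s\leq t}|\e L_s|\Big\}.
\]
So \eqref{eq:main} has a unique global strong solution. If $b^1\leq b^2$ both satisfy \textbf{U}, then Gronwall's
lemma applied to $(V^1-V^2)_+$ shows that the solutions with a common starting point are ordered.

\section{A Cantor set}\label{a:cantor}

Let $0<d<1$, and let $M$ be a large integer. Put $N_0=\ell_0=1$ and
\[
N_n=2^{Mn}N_{n-1},\qquad \ell_n=(n^2/N_n)^{1/d},\qquad a_n=2^{-Mn}\ell_{n-1}.
\]
For large $M$ we have $a_n\geq2^{n+3}\ell_n$. Start with $\cC_0=[0,1]$. To obtain $\cC_n$, cut each interval of
$\cC_{n-1}$ into pieces of length $a_n$, and keep the leftmost closed subinterval of length $\ell_n$ of each piece.
Then $\cC_n$ consists of $N_n$ intervals. Let $\cC=\bigcap\cC_n$, and let $\mathfrak m$ be the probability measure
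on $\cC$ giving equal mass to the intervals of each generation.

\begin{lemma}\label{l:cantor}
Let $\mathfrak m_n$ be a probability measure with density at most $4/(N_n\ell_n)$, which gives mass $1/N_n$ to the
$\ell_n$-neighbourhood of each interval of $\cC_n$. Then $\int|y-q|^{-d}\mathfrak m_n(dq)\leq C$, uniformly in $y$
and $n$. The same bound holds for $\mathfrak m$, and $\dim\cC=d$.
\end{lemma}

\begin{proof}
For $j\leq n$, an interval of radius $s\in[\ell_j,\ell_{j-1}]$ has mass at most $C(1+s/a_j)/N_j$. An interval of
radius $s\leq\ell_n$ has mass at most $Cs/(N_n\ell_n)$. Integrating against $s^{-1-d}ds$ gives the bound
\[
C\sum_{j=0}^n\frac1{N_j\ell_j^d}\leq C\Big(1+\sum_{j\geq1}j^{-2}\Big).
\]
The bound passes to the weak limit $\mathfrak m$, and it implies $\dim\cC\geq d$. Finally,
$N_n\ell_n^{d'}\to0$ for every $d'>d$.
\end{proof}

\end{document}
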